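# Reconstructing the diffusivity from a single-trajectory power spectrum: scaled Brownian motion and beyond

Claude

*Autonomous unpublished manuscript*

## Abstract

The power spectral density (PSD) of one trajectory of scaled Brownian motion (SBM) decays as $1/f^2$ for every anomalous diffusion exponent $\alpha$. At leading order, $\alpha$ has therefore been sought in the dependence on the observation time $T$. We show that one spectrum at one value of $T$ suffices. For a large class of Itô diffusions, Gaussian or not, we obtain the almost sure joint statistics of the PSD along the frequency axis. The known high-frequency ensemble laws are mixtures of these statistics. An explicit formula then recovers the entire history of the diffusivity from second- and third-order correlations within a single spectrum, provided the trajectory does not end at its starting point. For SBM, the exponent and the generalised diffusion coefficient follow from $N$ spectral values with errors of order $N^{-1/2}$, for every $\alpha>0$. We also show that, without drift, the high-frequency coefficient of variation obeys the sharp bound $\gamma^2\ge(1+\sqrt{241})/24$. Finally, a single spectrum separates SBM from superdiffusive fractional Brownian motion.

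## 1. Introduction

The textbook PSD of a process $X(t)$ requires an ensemble of trajectories and an infinite observation time. Tracking experiments often provide neither. Krapf *et al* [1, 2] therefore proposed to study the random quantity

$$
S(f,T)=\frac1T\left|\int_0^T e^{ift}X(t)\,dt\right|^2 \tag{1}
$$

and to ask what it reveals about the underlying motion. For Brownian motion they found that the exponent of the $1/f^2$ law is reproducible, but that its random amplitude hides the diffusion coefficient [1].

Sposini, Metzler and Oshanin [3] obtained the exact one-frequency distribution of (1) for SBM, whose mean squared displacement is $2K_\alpha t^\alpha$. At high frequency the mean is $\mu\sim4K_\alpha T^{\alpha-1}/f^2$, and the coefficient of variation $\gamma$ (standard deviation over mean) tends to the Brownian value $\sqrt5/2$. They concluded that, apart from vanishing corrections, $\alpha$ shows itself only through ageing. They also found that only $\gamma$, an ensemble quantity, separates SBM from superdiffusive fractional Brownian motion (FBM).

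The theory has since been extended. Reference [4] treats random diffusivities that are independent of the driving noise. Reference [5] gives the one-frequency law for every centred Gaussian process and proves $1\le\gamma\le\sqrt2$. Two-frequency correlations of Gaussian processes are computed in [6]. The joint law at many frequencies, with associated likelihoods, is derived in [7] for the Ornstein–Uhlenbeck process. These are laws over an ensemble, and they leave open what one spectrum determines.

Here we answer this question for SBM and for diffusions whose diffusivity $D(t)$ may depend on the noise and on the path. We find the statistics of an individual spectrum along the frequency axis and show that they determine the whole function $D(t)$. No ensemble, no variation of $T$ and no model for $D(t)$ are needed.

Several ingredients have precedents. Recovering $D(t)$ from the trajectory, or from its *complex* Fourier coefficients, is classical [8]; the difficulty with (1) is that the phases are lost. Almost sure Gaussian limits for trigonometric sums of independent variables go back to Salem and Zygmund [9] (see also [10, 11]), and we follow their strategy of a variance bound and a Borel–Cantelli argument. In optics, spectral intensity correlations yield the autocorrelation of a pulse profile [12], and triple correlations are known to carry phase information [13]. What we exploit is that the end point $X(T)$ acts as a reference wave already contained in (1).

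Section 2 defines the model. Section 3 presents the law of a single spectrum, the coefficient of variation, the reconstruction of $D(t)$, the estimation of $\alpha$, and a comparison with FBM. Section 4 concludes. The proofs are given in the appendices.

## 2. Model and basic notations

We consider the Itô equation

$$
dX(t)=b(t)\,dt+\sqrt{2D(t)}\,dW(t),\qquad X(0)=0, \tag{2}
$$

where $W$ is a standard Wiener process. The drift $b$ and the diffusivity $D\ge0$ are progressively measurable, that is, they may be random but do not anticipate the noise. We assume throughout that, for some $p\in(1,2]$,

$$
\int_0^T|b(t)|\,dt<\infty,\qquad \int_0^TD(t)^p\,dt<\infty\qquad\text{almost surely}. \tag{3}
$$

This covers confined motion, diffusing and switching diffusivities, and position-dependent diffusivities, whenever (3) holds. SBM is the case

$$
b=0,\qquad D(t)=\alpha K_\alpha t^{\alpha-1}, \tag{4}
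$$

which satisfies (3) for every $\alpha>0$.

The time $T$ is fixed from now on. Integration by parts in (1) shows that the compensated spectrum is

$$
A(f)\equiv f^2T\,S(f,T)=|x-Z(f)|^2,\qquad Z(f)=\int_0^Te^{-if(T-t)}dX(t), \tag{5}
$$

with $x=X(T)$. We further define

$$
a=x^2,\qquad \Gamma(u)=\int_0^Te^{-iu(T-t)}\,2D(t)\,dt,\qquad v=\Gamma(0). \tag{6}
$$

For SBM, $v=2K_\alpha T^\alpha$ and $x$ is a centred Gaussian variable of variance $v$.

Given a realisation of (2), let $G(u)$ be an auxiliary centred complex Gaussian process with

$$
\mathbb E_G[G(u)G^*(u')]=\Gamma(u-u'),\qquad \mathbb E_G[G(u)G(u')]=0 .
$$

The average $\mathbb E_G$ is taken with $x$ and $D$ held fixed. Angular brackets denote the ensemble average over realisations of (2).

## 3. Spectral analysis of individual trajectories

### 3.1. Moment-generating function along the frequency axis

We first treat the values of one spectrum at different frequencies as a statistical sample.

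**Theorem 1.** *Fix a spacing $h>0$ and offsets $u_1,\dots,u_n\ge0$. With probability one, for every continuous function $\varphi$ of at most polynomial growth,*

$$
\lim_{N\to\infty}\frac1N\sum_{k=1}^N\varphi\big(A(kh+u_1),\dots,A(kh+u_n)\big)
=\mathbb E_G\,\varphi\big(|x-G(u_1)|^2,\dots,|x-G(u_n)|^2\big). \tag{7}
$$

*Moreover, over the ensemble, the vector $(A(f+u_j))_{j\le n}$ converges in distribution to $(|x-G(u_j)|^2)_{j\le n}$ as $f\to\infty$.*

The proof is in Appendix A. Let $\boldsymbol\Gamma$ be the matrix with entries $\Gamma(u_j-u_l)$, let $\Lambda=\mathrm{diag}(\lambda_j)$ with $\lambda_j\ge0$, and let $\mathbf 1=(1,\dots,1)^{\mathsf T}$. A Gaussian integration in (7) gives the moment-generating function of a single spectrum,

$$
\lim_{N\to\infty}\frac1N\sum_{k=1}^Ne^{-\sum_j\lambda_jA(kh+u_j)}
=\frac{\exp\left[-a\,\mathbf 1^{\mathsf T}\Lambda(I+\boldsymbol\Gamma\Lambda)^{-1}\mathbf 1\right]}{\det(I+\boldsymbol\Gamma\Lambda)}. \tag{8}
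$$

In particular, for $v>0$ the histogram of one compensated spectrum converges to the Rice intensity law

$$
P(A\,|\,a,v)=\frac1v\exp\left(-\frac{A+a}{v}\right)I_0\!\left(\frac{2\sqrt{aA}}{v}\right), \tag{9}
$$

where $I_0$ is the modified Bessel function. Its mean is $a+v$ and its variance is $v^2+2av$.

Since $a$ varies between realisations, frequency and ensemble averages differ, even for Brownian motion. For SBM, averaging the case $n=1$ of (8) over $x$ yields

$$
\lim_{f\to\infty}\big\langle e^{-\lambda A(f)}\big\rangle=\big[(1+v\lambda)(1+3v\lambda)\big]^{-1/2}. \tag{10}
$$

This is the high-frequency law of [3], with mean $2v$ and variance $5v^2$. Of this variance, $2v^2$ comes from $a$ and is shared by all frequencies. This explains the limiting correlation coefficient $2/5$ found for Brownian motion in [6].

The one-frequency laws (9) and (10) depend on $D$ only through $v$. The joint law (8) involves the full function $\Gamma$, and it does so at leading order in $f$.

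### 3.2. The coefficient of variation

Theorem 1 also fixes the ensemble coefficient of variation when the diffusivity is correlated with the noise, a case outside the scope of [4, 5].

**Theorem 2.** *Let $b=0$, $\langle v\rangle>0$ and $\langle v^r\rangle<\infty$ for some $r>2$. Put $y=(\sqrt{241}-1)/10$. As $f\to\infty$, the coefficient of variation of $S(f,T)$ tends to $\gamma_\infty$, where*

$$
\gamma_\infty^2=\frac{5\langle a^2\rangle+12\langle v^2\rangle}{12\langle v\rangle^2}-1
=\frac{1+\sqrt{241}}{24}+\frac{\mathrm{Var}(a+yv)}{y(1+y)\langle v\rangle^2}. \tag{11}
$$

*Hence $\gamma_\infty^2\ge(1+\sqrt{241})/24$, so that $\gamma_\infty\ge0.829\ldots$, and this bound is attained.*

The proof is in Appendix B. If $D$ is independent of $W$, then $\langle a^2\rangle=3\langle v^2\rangle$. Equation (11) then reduces to the result $\gamma_\infty^2=\frac94\langle v^2\rangle/\langle v\rangle^2-1\ge\frac54$ of [4], and to $\gamma_\infty=\sqrt5/2$ for SBM.

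Feedback from the position to the diffusivity can thus lower $\gamma_\infty$ below the Brownian value, and even below the Gaussian bound $1$. The minimum is reached by a Brownian particle that is immobilised on a square-root boundary. Such boundaries are familiar from other sharp martingale inequalities [15].

### 3.3. Reconstruction of the diffusivity

Sample one spectrum at $A_k=A(\pi k/T)$ and form, for $j=0,1,2,\dots$,

$$
\begin{aligned}
m&=\lim_{N\to\infty}\frac1N\sum_{k=1}^NA_k,\\
c_j&=\lim_{N\to\infty}\frac1N\sum_{k=1}^N(A_k-m)(A_{k+j}-m),\\
\kappa_j&=\lim_{N\to\infty}\frac1N\sum_{k=1}^N(A_k-m)^2(A_{k+j}-m).
\end{aligned} \tag{12}
$$

These limits exist almost surely by Theorem 1. Our main result expresses $D(t)$ through them.

**Theorem 3.** *With probability one,*

$$
a=\sqrt{m^2-c_0},\qquad v=m-\sqrt{m^2-c_0}. \tag{13}
$$

*Almost surely on the event $X(T)\ne0$,*

$$
D(t)=\frac1{2T}\left[g_0+2\sum_{j=1}^\infty g_j\cos\frac{\pi j(T-t)}T\right],\qquad
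g_j=\frac{2mc_j-\kappa_j}{4(m^2-c_0)}, \tag{14}
$$

*where the series converges in $L^p(0,T)$.*

The proof is in Appendix C. The covariance $c_j$ mixes $|\Gamma|^2$ with an interference term $2a\,\mathrm{Re}\,\Gamma$. The third-order correlation $\kappa_j$ mixes the same two quantities with other weights, so that $\mathrm{Re}\,\Gamma$ can be isolated.

Equation (13) is the usual moment inversion of the Rice law [14]. For Brownian motion it gives $D=v/(2T)$ from one spectrum. The obstruction noted in [1] is therefore removed once the scatter about the $1/f^2$ law is used together with its amplitude.

Theorem 3 extracts everything that the averages (7) contain, because their limits depend only on $a$ and $D$. If $D$ is random, the theorem returns the history experienced by the observed particle.

The spacing $\pi/T$ cannot be replaced by the usual Fourier spacing $2\pi/T$. To see this, take $b=0$ and a deterministic $D$, and reverse the order of the increments of $X$. This changes $D(t)$ into $D(T-t)$, leaves $x$ unchanged and turns $Z(2\pi k/T)$ into its complex conjugate. All values $S(2\pi k/T,T)$ stay the same.

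### 3.4. Anomalous diffusion exponent from one spectrum

For SBM, $X(T)\ne0$ with probability one. The coefficients in (14) are $g_j=\mathrm{Re}\,\Gamma(\pi j/T)$, and an integration by parts gives

$$
\frac{2mc_1-\kappa_1}{2mc_0-\kappa_0}=\frac{g_1}{g_0}=\rho(\alpha),\qquad
\rho(\alpha)=1-\pi\int_0^1s^\alpha\sin(\pi s)\,ds. \tag{15}
$$

Differentiation under the integral shows that $\rho'>0$, and $\rho(1)=0$. Thus (15) determines $\alpha$, and (13) then determines $K_\alpha=v/(2T^\alpha)$. In particular, **$2mc_1-\kappa_1$ is negative for subdiffusion, zero for Brownian motion and positive for superdiffusion.**

For a finite frequency band we proceed in two steps.

*Step 1.* Replace the limits in (12) by the averages over $k\le N$, and solve (13) and (15) for $(\alpha,v)$.

*Step 2.* If the resulting exponent is below $3/4$, refine the estimate. With $B_k=A(2\pi k/T)$, compute

$$
\tilde m=\frac1N\sum_{k=1}^NB_k,\qquad d_j=\frac1{2N}\sum_{k=1}^N(B_{k+j}-B_k)^2 .
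$$

Then take the solution $(\alpha,v)$, nearest to that of step 1, of the two equations

$$
d_j=2\tilde m\,v\,\mathrm{Re}\,\delta_j(\alpha)-v^2|\delta_j(\alpha)|^2,\qquad
\delta_j(\alpha)=\alpha\int_0^1s^{\alpha-1}\big(1-e^{2\pi ijs}\big)ds,\qquad j=1,2. \tag{16}
$$

Step 2 suppresses the fluctuations caused by the singularity of $D$ at $t=0$, which is not square integrable for $\alpha\le1/2$. Denote the final estimates by $\hat\alpha$ and $\hat v$, and put $\hat K=\hat v/(2T^{\hat\alpha})$. They use only the values $S(\pi k/T,T)$ with $k\le2N+4$.

**Theorem 4.** *For SBM with any $\alpha>0$, the estimates are almost surely defined for all large $N$ and converge almost surely to the true values. Their errors satisfy*

$$
\hat\alpha-\alpha=O_P(N^{-1/2}),\qquad \hat K-K_\alpha=O_P(N^{-1/2}). \tag{17}
$$

*The rate for $K_\alpha$ is optimal: if $\varepsilon_N=o(N^{-1/2})$, the coefficients $K_\alpha$ and $(1+\varepsilon_N)K_\alpha$ are asymptotically indistinguishable from these frequencies, even when $\alpha$ and the Fourier phases are known.*

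Here $O_P(N^{-1/2})$ means that $N^{1/2}$ times the error is bounded in probability. The proof is in Appendix D.

### 3.5. Comparison with FBM

Subdiffusive FBM already differs from SBM in its frequency exponent [2, 3]. Superdiffusive FBM shares both the frequency scaling and the ageing of SBM. For this process, with mean squared displacement $2K_\alpha t^\alpha$ and $1<\alpha<2$, equation (5) still holds. The increments have covariance density $\alpha(\alpha-1)K_\alpha|t-t'|^{\alpha-2}$, so that

$$
\big\langle|Z(f)|^2\big\rangle=2\alpha(\alpha-1)K_\alpha\int_0^T(T-s)s^{\alpha-2}\cos(fs)\,ds=O(f^{1-\alpha}). \tag{18}
$$

The estimate holds because $(T-s)s^{\alpha-2}$ is positive and decreasing, so the integral is at most its part over $s<\pi/(2f)$.

Since $Z$ is Gaussian, (18) and the Borel–Cantelli lemma give $Z(\pi k/T)\to0$ almost surely. Hence $A_k\to a$, and with probability one

$$
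\frac{c_0}{m^2}=
\begin{cases}
0&\text{for superdiffusive FBM},\\[2pt]
1-\left(\dfrac a{a+v}\right)^2>0&\text{for SBM}.
\end{cases} \tag{19}
$$

The two processes are thus distinguished by one spectrum, without the ensemble needed to measure $\gamma$.

## 4. Conclusions

We determined the statistics that a single-trajectory PSD displays along the frequency axis, for all diffusions satisfying (2) and (3). These statistics encode exactly the squared end point and, when it is nonzero, the history of the diffusivity. The inversion is the closed formula (14). For SBM, the exponent and the generalised diffusion coefficient follow at a single observation time with errors of order $N^{-1/2}$. Averaging over trajectories recovers the high-frequency laws of [3, 4] and extends them to noise-dependent diffusivities, for which (11) gives a sharp lower bound on $\gamma_\infty$.

The results are asymptotic in the bandwidth and concern the continuous-time spectrum (1). We have not treated discrete sampling or localisation noise, and we report no numerical tests. Since (14) involves a division by $a^2$, a trajectory with $a\ll v$ may require a wide band. Optimality of the rate was shown for $K_\alpha$, and hence for the pair $(\alpha,K_\alpha)$, but not for $\alpha$ alone.

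## Appendix A. Law of a single spectrum

We use standard facts of stochastic calculus [16]. The letter $C$ denotes constants independent of $N$ and of the frequencies.

**Localisation.** Set $D$ to zero from the moment at which $\int_0^tD^p$ reaches a level $L$. This does not alter the process on the event $\Omega_L=\{\int_0^TD^p<L\}$, and by (3) these events exhaust almost all realisations. We may therefore assume $\int_0^TD^p\le L$. The contribution of $b$ to $Z(f)$ tends to zero for each realisation, by the Riemann–Lebesgue lemma.

**Exponential martingales.** Fix $\zeta\in\mathbb C^n$ and define

$$
\psi(t)=\sum_j\zeta_j^*e^{-iu_j(T-t)},\qquad
M_f=\int_0^T\mathrm{Re}\big[\psi(t)e^{-if(T-t)}\big]\sqrt{2D(t)}\,dW(t).
$$

Up to the drift contribution, $M_f$ equals $\mathrm{Re}\sum_j\zeta_j^*Z(f+u_j)$. The quadratic covariation of $M_f$ and $M_{f'}$ is

$$
q(f,f')=\mathrm{Re}\int_0^TD(t)\Big[|\psi|^2e^{-i(f-f')(T-t)}+\psi^2e^{-i(f+f')(T-t)}\Big]dt. \tag{A.1}
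$$

It is bounded by a constant. As $f\to\infty$,

$$
q(f,f)\to q_\infty=\int_0^TD|\psi|^2dt,
$$

which is the $\mathbb E_G$-variance of $\mathrm{Re}\sum_j\zeta_j^*G(u_j)$.

By Novikov's criterion, $E_f=\exp[M_f-q(f,f)/2]$ has mean one. Furthermore $E_fE_{f'}=E_{f,f'}\,e^{q(f,f')}$, where $E_{f,f'}$ is the exponential martingale built from $M_f+M_{f'}$. All these martingales have mean one and uniformly bounded moments of each order. With $p'=p/(p-1)$, Hölder's inequality gives

$$
\big|\langle(E_f-1)(E_{f'}-1)\rangle\big|
=\big|\langle E_{f,f'}(e^{q(f,f')}-1)\rangle\big|
\le C\big\langle|q(f,f')|^{p'}\big\rangle^{1/p'}. \tag{A.2}
$$

**Frequency averages.** The Hausdorff–Young inequality [17] bounds the $\ell^{p'}$ norm of the Fourier coefficients of a function by a constant times its $L^p$ norm. Apply it to $D|\psi|^2$ and $D\psi^2$, periodised with period $2\pi/h$. Equation (A.1) then gives

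$$
\sum_{k,l\le N}|q(kh,lh)|^{p'}\le CN .
$$

By (A.2) and Jensen's inequality,

$$
\Big\langle\Big(\frac1N\sum_{k=1}^NE_{kh}-1\Big)^2\Big\rangle\le CN^{-1/p'}. \tag{A.3}
$$

The right-hand side is summable along $N_r=\lceil r^{2p'}\rceil$, so the average of $E_{kh}$ tends to $1$ almost surely along this sequence. Since $E_{kh}>0$ and $N_{r+1}/N_r\to1$, the same holds along all $N$. Consequently

$$
\frac1N\sum_{k=1}^N\exp\Big[\mathrm{Re}\sum_j\zeta_j^*Z(kh+u_j)\Big]\to e^{q_\infty/2}
=\mathbb E_G\exp\Big[\mathrm{Re}\sum_j\zeta_j^*G(u_j)\Big]. \tag{A.4}
$$

With probability one, (A.4) holds for all $\zeta$ with rational coordinates. It then holds for all $\zeta$, because both sides are convex in $\zeta$.

By the continuity theorem for moment-generating functions, the empirical law of $(Z(kh+u_j))_{j\le n}$ converges weakly to the law of $(G(u_j))_{j\le n}$. The bounded exponential moments in (A.4) extend this convergence to continuous test functions of polynomial growth. For a given realisation $x$ is a fixed number, so (5) yields (7).

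**Ensemble limit.** For fixed $f'$, the bound (A.2) tends to zero as $f\to\infty$, by the Riemann–Lebesgue lemma and dominated convergence. The family $E_f-1$ is bounded in $L^2$. It therefore tends weakly to zero on its own closed linear span, and hence in all of $L^2$.

Since $q(f,f)\to q_\infty$ boundedly, it follows that $\langle Ye^{M_f}\rangle\to\langle Ye^{q_\infty/2}\rangle$ for every bounded random variable $Y\ge0$. Choose $Y$ to be a bounded function of $x$ times the indicator of $\Omega_L$, apply the continuity theorem, and let $L\to\infty$. As the drift contribution vanishes, $(x,Z(f+u_1),\dots,Z(f+u_n))$ converges in distribution to $(x,G(u_1),\dots,G(u_n))$. This completes the proof of Theorem 1.

## Appendix B. Coefficient of variation

For $b=0$, the real and imaginary parts of $x-Z(f)$ are stochastic integrals with quadratic variations at most $4v$. The Burkholder–Davis–Gundy inequality gives $\langle A(f)^r\rangle\le C\langle v^r\rangle$. Since $r>2$, the first two moments converge together with the distribution, and by (9)

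$$
\langle A\rangle\to\langle a+v\rangle,\qquad \langle A^2\rangle\to\langle a^2+4av+2v^2\rangle. \tag{B.1}
$$

Let $v_t=\int_0^t2D$. By Itô's formula, $X^2-v_t$ and $X^4-6X^2v_t+3v_t^2$ are local martingales. They are martingales because $\langle v^2\rangle<\infty$. Hence

$$
\langle a\rangle=\langle v\rangle,\qquad 6\langle av\rangle=\langle a^2\rangle+3\langle v^2\rangle. \tag{B.2}
$$

Substitution into (B.1) gives the first expression in (11).

Now choose units with $\langle v\rangle=1$, and write $P=\mathrm{Var}\,a$ and $Q=\mathrm{Var}\,v$. Then $\gamma_\infty^2=\frac5{12}+\frac5{12}P+Q$. By (B.2), $\mathrm{Cov}(a,v)=(P+3Q-2)/6$, so that

$$
\mathrm{Var}(a+yv)=\Big(1+\frac y3\Big)P+y(1+y)Q-\frac{2y}3 .
$$

The number $y$ solves $5y^2+y-12=0$, which is equivalent to $1+y/3=\frac5{12}y(1+y)$. Therefore

$$
\gamma_\infty^2=\frac5{12}+\frac2{3(1+y)}+\frac{\mathrm{Var}(a+yv)}{y(1+y)}.
$$

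The first two terms sum to $(1+\sqrt{241})/24$, which proves (11).

To attain the bound, let $D(t)=D_0>0$ until $X^2(t)$ first equals $2yD_0(T-t)$, and let $D(t)=0$ afterwards. This happens no later than $T$. Then $a+yv=2yD_0T$ is constant, and the variance in (11) vanishes.

## Appendix C. Reconstruction formula

Put $\Sigma=-\Lambda=\mathrm{diag}(s_j)$. The logarithm of the right-hand side of (8) has the expansion

$$
\sum_{r\ge1}\left[\frac1r\,\mathrm{tr}\,(\Sigma\boldsymbol\Gamma)^r+a\,\mathbf 1^{\mathsf T}(\Sigma\boldsymbol\Gamma)^{r-1}\Sigma\,\mathbf 1\right]. \tag{C.1}
$$

Take $n=2$ with offsets $0$ and $\pi j/T$, and abbreviate $\Gamma_j=\Gamma(\pi j/T)$. By Theorem 1, the quantities $m$, $c_j$ and $\kappa_j$ are the cumulants generated by (C.1). They equal the coefficient of $s_1$, the coefficient of $s_1s_2$, and twice the coefficient of $s_1^2s_2$, respectively:

$$
\begin{aligned}
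m&=a+v,\\
c_j&=|\Gamma_j|^2+2a\,\mathrm{Re}\,\Gamma_j,\\
\kappa_j&=2v|\Gamma_j|^2+2a\big(|\Gamma_j|^2+2v\,\mathrm{Re}\,\Gamma_j\big).
\end{aligned} \tag{C.2}
$$

Since $\Gamma_0=v$, we obtain

$$
m^2-c_0=a^2,\qquad 2mc_j-\kappa_j=4a^2\,\mathrm{Re}\,\Gamma_j. \tag{C.3}
$$

The first identity gives (13). For $a>0$, the second gives

$$
g_j=\mathrm{Re}\,\Gamma_j=\int_0^T2D(t)\cos\frac{\pi j(T-t)}T\,dt .
$$

Thus (14) is the Fourier cosine series of $D$. It converges in $L^p$ by the theorem of M. Riesz that the Fourier series of an $L^p$ function converges in norm for $1<p<\infty$ [17].

## Appendix D. Accuracy of the estimates

Here $X$ is SBM, so $Z$ is Gaussian, with

$$
\langle Z(f)Z^*(f')\rangle=\Gamma(f-f'),\qquad \langle Z(f)Z(f')\rangle=\Gamma(f+f').
$$

The estimates of step 1 are smooth functions of finitely many frequency averages near their limits, because $a>0$, $v>0$ and $\rho'>0$. By Theorems 1 and 3 they converge almost surely, for every $\alpha>0$.

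It suffices to prove the rate for step 1 when $\alpha>1/2$, and to prove convergence and the rate for step 2 when $\alpha\le1$. Indeed, step 2 is eventually always used if $\alpha\le1/2$, and eventually never used if $\alpha>1$.

### D.1. Step 1 for $\alpha>1/2$

Let $\beta=\min(\alpha,1)>1/2$. Splitting the integral in (6) at $t=1/|u|$ and integrating by parts gives $|\Gamma(u)|\le C(1+|u|)^{-\beta}$.

Write $Z_k=Z(\pi k/T)$ and expand the required averages in powers of $x$. It is enough to show that the average of any polynomial in $Z_k$, $Z_{k+1}$ and their conjugates lies within $O_P(N^{-1/2})$ of its limit.

Decompose the polynomial into Wick-ordered terms. Their coefficients depend on $k$ only through covariances of the type $\Gamma(f+f')$, so they approach their limits with error $O(k^{-\beta})$. On averaging, these errors contribute $O(N^{-1/2})$ in $L^2$. The limiting constant term is the $\mathbb E_G$-average of the polynomial.

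Wick terms of degree at least two at indices $k$ and $l$ have covariance $O((1+|k-l|)^{-2\beta})$. This is summable, so their averages have variance $O(1/N)$.

For the linear terms, summing the geometric series gives

$$
\Big\langle\Big|\sum_{k=1}^NZ_k\Big|^2\Big\rangle\le\int_0^T\min\Big(N,\frac T{T-t}\Big)^2\,2D(t)\,dt=O(N),
$$

because $D$ is integrable and bounded near $T$. The rate for step 1 follows.

### D.2. Accuracy of equation (16)

Fix $j\in\{1,2\}$ and put

$$
Y_k=Z(2\pi k/T),\qquad U_k=\tfrac12(Y_k+Y_{k+j})-x,\qquad V_k=Y_{k+j}-Y_k,\qquad \Delta=v\,\delta_j(\alpha).
$$

Then $B_k=|U_k-V_k/2|^2$, $B_{k+j}=|U_k+V_k/2|^2$ and $\langle|V_k|^2\rangle=2\,\mathrm{Re}\,\Delta$. Direct expansion gives

$$
\tfrac12(B_{k+j}-B_k)^2=\mathrm{Re}\,\Delta\,\big(B_k+B_{k+j}-\tfrac12|V_k|^2\big)+R_k, \tag{D.1}
$$

where

$$
R_k=|U_k|^2\big(|V_k|^2-\langle|V_k|^2\rangle\big)+\mathrm{Re}\big(U_k^{*2}V_k^2\big).
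$$

The covariances of $V_k$ with $Y_l^*$ and $Y_l$ are the Fourier coefficients, of index $k-l$ and $k+l$, of the function

$$
w(t)=2D(t)\big(e^{2\pi ijt/T}-1\big).
$$

This function is absolutely continuous and vanishes at both ends of $[0,T]$. Its derivative is $O(t^{\alpha-1})$ and so lies in $L^r$ for some $r>1$. By the Hausdorff–Young and Hölder inequalities, its Fourier coefficients are absolutely summable. Hence there is an even summable sequence $\eta$ such that every covariance of $V_k$ with $Y_l$, $Y_{l+j}$ or their conjugates is bounded by $\eta(k-l)+\eta(k+l)$. Those without a complex conjugate are bounded by $\eta(k+l)$ alone.

For the moment, replace $x$ in $U_k$ by a real constant. We have $\langle U_k^*V_k\rangle=-i\,\mathrm{Im}\,\Delta$, while $\langle U_kV_k\rangle$ and $\langle V_k^2\rangle$ are $O(\eta(2k))$. Wick's theorem gives

$$
\langle R_k\rangle=(\mathrm{Im}\,\Delta)^2-2(\mathrm{Im}\,\Delta)^2+O(\eta(2k)).
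$$

Each Wick pairing in $\mathrm{Cov}(R_k,R_l)$ contains a link between a factor of $R_k$ and a factor of $R_l$. There are two cases.

1. Some such link involves a factor $V$. The pairing is then $O(\eta(k-l)+\eta(k+l))$.
2. No such link involves a factor $V$. Then a link uses one of the two factors $U$ of $R_k$, so the two factors $V$ of $R_k$ must be paired with each other. In the first term of $R_k$ this pairing is cancelled by the subtraction. In the second term it carries the factor $\langle V_k^2\rangle=O(\eta(2k))$.

The sum over $k,l\le N$ is therefore $O(N)$, and

$$
\frac1N\sum_{k=1}^NR_k=-(\mathrm{Im}\,\Delta)^2+O_P(N^{-1/2}).
$$

This average is a quadratic polynomial in the constant that replaced $x$. The estimate at three values of the constant controls its coefficients, so the estimate also holds for the random $x$.

Case 1 likewise shows that the average of $|V_k|^2$ equals $2\,\mathrm{Re}\,\Delta+O_P(N^{-1/2})$. The average of $B_{k+j}$ equals $\tilde m+O_P(1/N)$. Averaging (D.1), we obtain for every $\alpha>0$

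$$
d_j=2\tilde m\,\mathrm{Re}\,\Delta-|\Delta|^2+O_P(N^{-1/2}). \tag{D.2}
$$

By Theorem 1, $\tilde m\to m$ and $d_j$ converges almost surely. The remainder in (D.2) therefore also tends to zero almost surely.

### D.3. Solvability of equation (16) for $\alpha\le1$

Write $r_j(\alpha)=\mathrm{Re}\,\delta_j(\alpha)=2\alpha\int_0^1s^{\alpha-1}\sin^2(\pi js)\,ds$. Consider the Jacobian determinant of the right-hand sides of (16) with respect to $(v,\alpha)$, at the true parameters and with $\tilde m=m$. It is a quadratic polynomial in $m$ with deterministic coefficients, and its leading coefficient is $4v\,r_1^2\,(r_2/r_1)'$.

The ratio $r_2/r_1$ is the mean of $4\cos^2(\pi s)$ under the probability density on $(0,1/2)$ proportional to

$$
\big[s^{\alpha-1}+(1-s)^{\alpha-1}\big]\sin^2(\pi s).
$$

Its derivative in $\alpha$ is thus the covariance, under this density, of $4\cos^2(\pi s)$ with

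$$
\ell(s)=\omega\ln s+(1-\omega)\ln(1-s),\qquad \omega(s)=\frac{s^{\alpha-1}}{s^{\alpha-1}+(1-s)^{\alpha-1}}.
$$

For $\alpha\le1$ and $0<s<1/2$ we have $\omega\ge1/2$ and $\omega'\le0$. Hence

$$
\ell'(s)=\frac\omega s-\frac{1-\omega}{1-s}+\omega'\ln\frac s{1-s}>0 .
$$

Since $\cos^2(\pi s)$ is strictly decreasing on this interval, the covariance is strictly negative. The polynomial is therefore not identically zero. As $m=v+x^2$ has a continuous distribution, the determinant is almost surely nonzero.

By the implicit function theorem, for all large $N$ equation (16) has exactly one solution in a neighbourhood of the true parameters. Its error is at most a finite random constant times the remainders in (D.2). Because step 1 converges to the true parameters, step 2 eventually selects this solution. This proves almost sure convergence and (17).

### D.4. Optimality

Even with the phases included, the data are functions of $x$ and of $Z(\pi k/T)$ with $k\le2N+4$. These form a centred Gaussian vector of real dimension $n\le4N+9$. Multiplying $K_\alpha$ by $1+\varepsilon$, with $\varepsilon>0$, multiplies its covariance by $1+\varepsilon$. The relative entropy of the new law with respect to the old one is

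$$
\frac n2\big[\varepsilon-\ln(1+\varepsilon)\big]\le\frac{n\varepsilon^2}4 .
$$

For $\varepsilon=o(N^{-1/2})$ this tends to zero. By Pinsker's inequality, so does the total variation distance between the two laws. This completes the proof of Theorem 4.
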